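\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title[Attraction of traveling waves in the McKean-Vlasov equation]{Synchronization and Global Attraction of Traveling Waves in the McKean-Vlasov Equation with Phase Frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the long-time dynamics of the McKean--Vlasov equation with Sakaguchi--Kuramoto interaction of strength $\mu$ and frustration $\alpha$. Vukadinovic showed that a coherent traveling wave exists exactly when $\mu\cos\alpha>2$, and that it is unique up to rotation. We prove that this threshold governs all solutions. For $\mu\cos\alpha\le2$, every solution converges to incoherence, at rates that we determine. For $\mu\cos\alpha>2$, every solution with nonzero initial order parameter synchronizes, and its squared $H^{-1/2}$ distance from incoherence eventually stays comparable to $\log(\frac12\mu\cos\alpha)$, uniformly in $\alpha$. We further prove that the wave attracts all such solutions exponentially in three regimes: in a strip above the threshold, uniformly in $\alpha$; for every $\alpha$ when $\mu$ is large; and for every supercritical $\mu$ when $|\alpha|$ is below an absolute constant. Attraction for the remaining parameters is left open. The proofs use the M\"obius symmetry of the drift in place of a free energy.
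\end{abstract}
\maketitle

\section{Introduction}
A population of identical noisy oscillators is subject to two competing effects. Noise spreads the phases around the circle, and coupling draws them together. When the coupling acts with a lag, as in the model of Sakaguchi and Kuramoto~\cite{SK}, it also sets the population in rotation. In the mean-field limit the density of phases solves
\begin{equation}\label{MV}
\partial_t\rho=\partial_\theta^2\rho+\mu\,\partial_\theta\big(\rho\,\partial_\theta(W\star\rho)\big),\qquad W(\theta)=-\cos(\theta-\alpha),
\end{equation}
where $\mu>0$ is the interaction strength and $\alpha$ is the frustration.

For $\alpha=0$ the equation is a gradient flow and is well understood. Coherent steady states exist precisely for $\mu>2$, and they form a circle~\cite{CV}. Bertini, Giacomin and Pakdaman~\cite{BGP} proved their linear stability. Giacomin, Pakdaman and Pellegrin~\cite{GPP} and Frouvelle and Liu~\cite{FL} described the global dynamics. The theory for more general even potentials~\cite{CGPS,MR} is likewise built on the free energy. Outside the gradient setting, stable rotating solutions were obtained for weak frequency disorder in~\cite{GLP}, and bifurcations in a non-reciprocal two-species model are studied in~\cite{GN}.

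For $\alpha\neq0$ the free energy is no longer a Lyapunov function. The closest work is that of Vukadinovic~\cite{V}, who classified the traveling waves of \eqref{MV}: a coherent wave exists if and only if $\mu\cos\alpha>2$, and it is unique up to rotation. That theorem concerns solutions of a prescribed form. It does not say whether the wave is stable, whether other solutions approach it, or whether coherent states of another kind occur below the threshold. We know of no earlier answer to these questions.

The present paper treats arbitrary solutions. We show, for all parameters, that $\mu\cos\alpha=2$ separates global convergence to incoherence from persistent synchronization, and we determine the order of magnitude of the coherence. For frustration below an absolute constant we determine the asymptotic behavior of every solution at every coupling strength. For each other $\alpha\in(-\pi/2,\pi/2)$ we do so outside a bounded interval of couplings.

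The drift in \eqref{MV} generates M\"obius transformations of the circle, whatever the value of $\alpha$. Without noise, this is the basis of the Watanabe--Strogatz reduction~\cite{WS,MMS}, and Chen, Engelbrecht and Mirollo~\cite{CEM} related the reduced dynamics to the conformal barycenter. We use the barycenter as a moving frame for the equation with noise. The $H^{-1/2}$ cancellation in Lemma~\ref{skew} is known for $\alpha=0$; see~\cite{CKT,FL}. The main additional ingredients are a M\"obius-invariant $L^2$ bound that is independent of $\mu$ and $\alpha$, and a time change that removes the non-gradient part of the coupling from the energy estimates.

\section{The McKean-Vlasov equation in Fourier variables}
Throughout, $\int f$ denotes the mean of $f$ over the circle. Densities satisfy $\int\rho=1$, so the incoherent state is $\rho\equiv1$. For real $f$ we write
\[
f_n=\int fe^{in\theta},\qquad \|f\|_p^2=\sum_{n\ge1}n^{2p}|f_n|^2 .
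\]
The moments of $\rho$ are denoted by $z_n$. We set
\[
\kappa=a+ib=\tfrac\mu2e^{i\alpha},\qquad R=|z_1|,\qquad Q=\|\rho-1\|_{-1/2}^2 .
\]
Thus $R$ is the order parameter, $R^2\le Q$, and the threshold is $a=1$. Equation \eqref{MV} reads $\partial_t\rho=\rho''-(v\rho)'$ with $v=2\im(\kappa z_1e^{-i\theta})$, or
\begin{equation}\label{F}
\dot z_n=-n^2z_n+n(\kappa z_1z_{n-1}-\bar\kappa\bar z_1z_{n+1}),\qquad n\ge1,\quad z_0=1 .
\end{equation}

Initial data are probability densities in $L^2$. All $\theta$-derivatives of $v$ are bounded by $\mu$. By standard parabolic theory the solution is therefore global, smooth and positive for $t>0$. For $t\ge1$, each of its Sobolev norms is bounded in terms of an upper bound for $\mu$ alone.

The equation for $z_1$ is real-linear in $z_1$, so $z_1$ vanishes either identically or nowhere. In the first case $\rho$ solves the heat equation. In the second case we call the solution \emph{nondegenerate}, and $\psi=\arg z_1$ satisfies
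\begin{equation}\label{phase}
\dot\psi=\im\big(\kappa-\bar\kappa z_2e^{-2i\psi}\big).
\end{equation}

The vector fields in $\mathfrak m=\operatorname{span}\{1,\cos\theta,\sin\theta\}$ generate the M\"obius transformations of the circle.

\begin{lemma}\label{skew}
Let $\int f=0$ and $\partial_tf=\eps f''-(Vf)'$, where $\eps\ge0$ and $V(t)\in\mathfrak m$. Then $\frac{d}{dt}\|f\|_{-1/2}^2=-2\eps\|f\|_{1/2}^2$. In particular, M\"obius transformations preserve the $\|\cdot\|_{-1/2}$ distance between densities. Solutions of \eqref{MV} satisfy
\begin{equation}\label{Q}
\dot Q=2aR^2-2\sum_{n\ge1}n|z_n|^2 .
\end{equation}
\end{lemma}
\begin{proof}
If $V=\omega+2\im(he^{-i\theta})$, the drift contributes $n(i\omega f_n+hf_{n-1}-\bar hf_{n+1})$ to $\dot f_n$. Multiply by $\bar f_n/n$, sum over $n$, and take the real part. The sum telescopes to $\re(h\bar f_1f_0)$. This vanishes if $f_0=0$, and it equals $aR^2$ for $f=\rho$ and $h=\kappa z_1$.
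\end{proof}

We recall the result of~\cite[Theorem 5.3]{V}. For $a>1$, equation \eqref{MV} has a nonconstant solution $\rho_*(\theta-kt)$, unique up to rotation, whose profile is an exponentially modified von Mises density. It is nondegenerate, and we rotate $\rho_*$ so that its first moment is positive. A star will mark quantities evaluated on this solution.

\section{Wrapped Cauchy distribution and barycentric coordinates}
For $|w|<1$, the wrapped Cauchy density $P_w=(1-|w|^2)/|e^{i\theta}-w|^2$ has moments $w^n$. Its log-likelihood under $\rho$ is
\begin{equation}\label{Lambda}
\Lambda_\rho(w)=\int\rho\log P_w=\log(1-|w|^2)+2\re\sum_{n\ge1}\frac{\bar w^nz_n}{n}.
\end{equation}
This function has exactly one critical point, which is its maximum. That point is the conformal barycenter of $\rho$. It is equivariant under M\"obius transformations, and it vanishes if and only if $z_1=0$; see~\cite{DE}.

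For $r=\tanh(\sigma/2)\in[0,1)$, let $g_r$ be the time-$\sigma$ flow of $\dot\theta=-\sin\theta$. Explicitly, $e^{ig_r(\theta)}=(e^{i\theta}+r)/(1+re^{i\theta})$. Put
\[
s=r^2,\qquad A=\frac{1+s}{1-s}=\cosh\sigma,\qquad B=\frac r{1-s}=\tfrac12\sinh\sigma .
\]
Then
\begin{equation}\label{X}
X:=\frac1{g_r'}=P_r\circ g_r=A+2B\cos\theta,\quad X\sin g_r=\sin\theta,\quad X\cos g_r=2B+A\cos\theta .
\end{equation}

\begin{definition}
Let $w=re^{i\phi}\neq0$ be the barycenter of $\rho$. The \emph{shape} of $\rho$ is the density $\nu$ whose push-forward under $\theta\mapsto\phi+g_r(\theta)$ is $\rho$. Thus $\nu_1=0$. We set
\[
U=\Lambda_\rho(w),\qquad E=\|\nu-1\|_{-1/2}^2 .
\]
\end{definition}

Since $\Lambda_\nu(p)=-|p|^2+\re(\bar p^2\nu_2)+O(|p|^3)$ and $|\nu_2|<1$, the maximum is nondegenerate. Hence $r,\phi,\nu$ are smooth in $t>0$ along a nondegenerate solution. Lemma~\ref{skew} gives $E=\|\rho-P_w\|_{-1/2}^2$, and expanding the square with \eqref{Lambda} gives
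\begin{equation}\label{split}
Q=U+E .
\end{equation}
Expanding $\log X$ and $e^{ig_r}$ in Fourier series, we also find
\begin{align}
U&=\int\nu\log X=-\log(1-s)-2s\re\sum_{n\ge2}(-r)^{n-2}\frac{\nu_n}n,\label{U}\\
e^{-i\phi}z_1&=Bm,\qquad m:=(1-s)\Big(1-(1-s)\sum_{n\ge2}(-r)^{n-2}\nu_n\Big).\label{m}
\end{align}

\begin{proposition}
Along a nondegenerate solution,
\begin{align}
\dot U&=2aR^2-2B^2(1+\re\nu_2)=2B^2\big(a|m|^2-1-\re\nu_2\big),\label{Udot}\\
\dot E&=-2\|\rho-P_w\|_{1/2}^2-2B^2\re\nu_2 .\label{Edot}
\end{align}
Moreover, with $\mathsf Xf=(Xf)'$,
\begin{equation}\label{nudot}
\dot\nu_n=(\mathsf X^2\nu)_n-in\Omega\nu_n+nB(\eta\nu_{n-1}-\bar\eta\nu_{n+1}),
\end{equation}
where
\begin{equation}\label{eta}
\Omega=\im(\kappa m)-A\im\eta,\qquad \eta-\nu_2\bar\eta=A(1+3\nu_2)+2B\nu_3 .
\end{equation}
\end{proposition}
\begin{proof}
Because $w$ is a critical point,
\[
\dot U=\int\rho\,(\log P_w)''+\int\rho\,v\,(\log P_w)' .
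\]
The flow of $v$ preserves the wrapped Cauchy family. Hence $(vP_w)'/P_w$ is a directional derivative of $\log P_w$ in $w$, and its integral against $\rho$ vanishes. The second term therefore equals $-\int\rho v'=2aR^2$. We compute the first term by \eqref{Lambda}, and again by \eqref{X}:
\[
-2\re\sum_{n\ge1}n\bar w^nz_n=\int\rho\,(\log P_w)''=\int\nu XX''=-2B^2(1+\re\nu_2).
\]
This proves \eqref{Udot}. Since $\sum ns^n=B^2$, it also shows that
\[
\sum_{n\ge1} n|z_n|^2=\|\rho-P_w\|_{1/2}^2+B^2(1+2\re\nu_2).
\]
Now \eqref{Edot} follows from \eqref{Q} and \eqref{split}.

Write $\kappa Bm=h_1+ih_2$. Changing variables with \eqref{X}, we obtain $\partial_t\nu=\mathsf X^2\nu-(Y\nu)'$, where
\[
Y=(\dot\sigma-2h_1)\sin\theta+2h_2(2B+A\cos\theta)-\dot\phi\,(A+2B\cos\theta).
\]
Define $\Omega$ and $\eta$ by $Y=-\Omega+2B\im(\eta e^{-i\theta})$. This gives \eqref{nudot}, together with
\[
\Omega=A\dot\phi-4Bh_2,\qquad B\im\eta=Ah_2-B\dot\phi .
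\]
Eliminating $\dot\phi$ and using $A^2-4B^2=1$ yields the formula for $\Omega$. Finally,
\[
(\mathsf Xf)_n=-in\big(Af_n+B(f_{n-1}+f_{n+1})\big),
\]
so $(\mathsf X^2\nu)_1=-AB(1+3\nu_2)-2B^2\nu_3$. The condition $\dot\nu_1=0$ is then the equation for $\eta$.
\end{proof}

\section{Statements of the main results}
The first two theorems together cover all $\mu>0$ and all $\alpha\in\mathbb R$. The constants $c,C>0$ in them are absolute.

\begin{theorem}\label{T1}
If $\mu\cos\alpha\le2$, every solution of \eqref{MV} converges to the incoherent state. More precisely:
\begin{enumerate}
\item[(i)] if $a<1$, then $Q(t)\le e^{-2\min(1-a,\,4)t}Q(0)$;
\item[(ii)] if $a=1$, then $Q(t)\le C/t$ for large $t$, and nondegenerate solutions also satisfy $Q(t)\ge c/t$ for large $t$.
\end{enumerate}
\end{theorem}

The rate in (i) is that of the linearization of \eqref{F} at incoherence, so it is optimal.

\begin{theorem}\label{T2}
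If $\mu\cos\alpha>2$, every nondegenerate solution satisfies, for all sufficiently large $t$,
\begin{gather*}
c\log a\le Q\le C\log a,\qquad \big|Q-\tfrac12\log a\big|\le C,\\
R\ge c\min(\sqrt{a-1},1),\qquad R\ge1-Ca^{-1/4}.
\end{gather*}
\end{theorem}

These bounds do not involve $\mu\sin\alpha$, which may be arbitrarily large.

\begin{theorem}\label{T3}
There are absolute constants $\delta_0,\alpha_0>0$, and for each $\alpha_1<\pi/2$ a number $\mu_1$, with the following property. Let $\mu\cos\alpha>2$, and assume one of the conditions
\begin{enumerate}
\item[(i)] $\mu\cos\alpha\le2+\delta_0$;
\item[(ii)] $|\alpha|\le\alpha_1$ and $\mu\ge\mu_1$;
\item[(iii)] $|\alpha|\le\alpha_0$.
\end{enumerate}
Then for every solution with $z_1(0)\neq0$ there is a phase $\theta_0$ such that
\begin{equation}\label{conv}
\rho(t,\theta)-\rho_*(\theta-kt-\theta_0)\longrightarrow0
\end{equation}
exponentially fast in every Sobolev norm.
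\end{theorem}

\begin{remark}
The condition $z_1(0)\ne0$ is necessary, since the other solutions solve the heat equation. For $|\alpha|\le\alpha_0$, Theorems~\ref{T1} and~\ref{T3} thus describe the limit of every solution for every $\mu$.

We conjecture that \eqref{conv} holds whenever $\mu\cos\alpha>2$, but we have not proved this. For each $\alpha$ with $\alpha_0<|\alpha|<\pi/2$, at most a bounded interval of couplings remains. There we prove only Theorem~\ref{T2}, and even the local stability of the wave is open. We have not computed $\delta_0$, $\alpha_0$ or $\mu_1$.
\end{remark}

\section{M\"obius-invariant bounds and the degree of coherence}
In this section $c$ and $C$ are absolute positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{A universal bound on the shape}
\begin{lemma}\label{universal}
Every solution satisfies $\min_{|p|<1}\int\rho^2/P_p\le12$ for $t\ge\frac12$.
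\end{lemma}
\begin{proof}
Let $M_0=\int\rho^2$, $M_1=\int\rho^2e^{i\theta}$ and $y=M_0^2-|M_1|^2$. Since
\[
\int\frac{\rho^2}{P_p}=\frac{(1+|p|^2)M_0-2\re(\bar pM_1)}{1-|p|^2},
\]
the minimum in question is $\sqrt y$. With $h=\kappa z_1$, integration by parts gives
\[
\dot M_0=2\re(\bar hM_1)-2\int\rho'^2,\qquad \dot M_1=2hM_0-M_1-2\int\rho'^2e^{i\theta}.
\]
The terms containing $h$ cancel in $\dot y$. Using $M_0-|M_1|\ge y/(2M_0)$, we get
\[
\dot y=-4\int\big(M_0-\re(\bar M_1e^{i\theta})\big)\rho'^2+2|M_1|^2\le-\frac{2y}{M_0}\int\rho'^2+2M_0^2 .
\]
We now follow Nash~\cite{Nash}. As $|z_n|\le1$, every integer $N\ge0$ satisfies
\[
M_0\le1+2N+(N+1)^{-2}\int\rho'^2 .
\]
If $M_0\ge4$, the choice $N=\lfloor M_0/4\rfloor$ gives $\int\rho'^2\ge M_0^3/64$. Consequently, whenever $y\ge128$,
\[
\dot y\le-2\Big(\frac y{64}-1\Big)M_0^2\le-\frac{y^2}{64}.
\]
It follows that $y(t)\le\max(128,64/t)$.
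\end{proof}

\begin{lemma}\label{compare}
For a nondegenerate solution and $t\ge\frac12$,
\begin{gather*}
E\le C,\qquad 1+\re\nu_2\ge c,\qquad R\asymp r,\qquad 1-R\le C\sqrt{1-r},\\
U\asymp-\log(1-s),\qquad |U+\log(1-s)|\le C .
\end{gather*}
\end{lemma}
\begin{proof}
Let $p$ be the minimizer in Lemma~\ref{universal}. Let $\tilde\nu$ be the pull-back of $\rho$ under a M\"obius map sending $0$ to $p$. Then $\int\tilde\nu^2=\int\rho^2/P_p\le12$. By \eqref{Lambda} and the Cauchy--Schwarz inequality,
\[
\Lambda_{\tilde\nu}(p')\le\log(1-|p'|^2)+C,\qquad \Lambda_{\tilde\nu}(0)=0 .
\]
So the barycenter of $\tilde\nu$ lies in a fixed compact subset of the disk. Hence $\nu$ is the image of $\tilde\nu$ under a M\"obius map of bounded distortion, and
\[
\int\nu^2\le C .
\]
This bounds $E$, and by \eqref{U} it bounds $|U+\log(1-s)|$. It also shows that a set of measure $\ell$ carries $\nu$-mass at most $C\sqrt\ell$. Therefore $1+\re\nu_2=2\int\nu\cos^2\theta\ge c$.

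Now keep $\nu$ fixed and regard $J(\sigma)=\int\nu\log X$ as a function of $\sigma$. By \eqref{X},
\[
J(0)=J'(0)=0,\qquad J'=\int\nu\cos g_r\le1,\qquad J''=\int\nu\sin^2g_r\in[0,1].
\]
The same non-concentration property gives $J''\ge c$ for $\sigma\le1$. Thus
\[
U=J\asymp\min(\sigma,\sigma^2)\asymp-\log(1-s),\qquad R\ge J'\ge cr .
\]
From $\nu_1=0$ and $|g_r(\theta)-\theta|\le\sigma$ we get $R\le\min(\sigma,1)\le Cr$. Finally, $\int\cos g_r=r$, so
\[
1-R\le\int\nu(1-\cos g_r)\le C\Big(\int(1-\cos g_r)^2\Big)^{1/2}\le C\sqrt{1-r}.\qedhere
\]
\end{proof}

\subsection{A corrected energy}
Identity \eqref{Q} does not damp the first mode when $a\ge1$. We add a cross term, as is customary in hypocoercivity~\cite{Villani}.

\begin{lemma}\label{corrector}
Let $a\ge1$ and $\tilde Q=Q-\frac1{25}\re(z_2\bar z_1^2/\kappa)$. Then $\tilde Q\asymp Q$ and
\[
\frac{d\tilde Q}{dt}\le50(a-1)^2-c\min(\tilde Q,\tilde Q^2).
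\]
\end{lemma}
\begin{proof}
Let $p=z_2\bar z_1^2$ and $T=\sum_{n\ge2}n|z_n|^2$. Since $|\kappa|\ge1$, we have $|p/\kappa|\le R^2\le Q$, so $\tilde Q\asymp Q$. By \eqref{F},
\[
\dot p=2\kappa R^4+(2\bar\kappa-6)p-2\bar\kappa\bar z_1^3z_3-2\kappa R^2|z_2|^2 .
\]
Hence
\[
\re(\dot p/\kappa)\ge2R^4-10R^2|z_2|-2R^2|z_3|\ge R^4-25T .
\]
Combining this with \eqref{Q} gives
\[
\frac{d\tilde Q}{dt}\le2(a-1)R^2-T-\frac{R^4}{25}\le50(a-1)^2-T-\frac{R^4}{50}.
\]
The claim follows because $Q\le R^2+T$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
Theorem~\ref{T1}(i) follows from \eqref{Q}. The upper bound in (ii) follows from Lemma~\ref{corrector}. From now on the solution is nondegenerate, $a\ge1$, and $t$ is large.

By Lemma~\ref{compare}, $R^2\asymp s$ and $B^2(1+\re\nu_2)\asymp se^{2U}$. Thus \eqref{Udot} gives
\[
s\,(ca-Ce^{2U})\le\dot U\le s\,(Ca-ce^{2U}).
\]
Since $s\ge c\min(U,1)$ and $U>0$, we conclude that eventually
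\begin{equation}\label{level}
|U-\tfrac12\log a|\le C .
\end{equation}
With \eqref{split} and Lemma~\ref{compare}, this gives $|Q-\frac12\log a|\le C$ and $1-R\le Ce^{-U/2}\le Ca^{-1/4}$. It gives the other bounds of Theorem~\ref{T2} when $a$ exceeds an absolute constant $a_1$.

Let $1\le a\le a_1$. By \eqref{level}, eventually $s\le1-c$. Then $B^2\asymp s\asymp U$, and $|m-1|\le C(U+\sqrt E)$ by \eqref{m}. Note also that $|\nu_2|\le\sqrt{2E}$ and $\|\rho-P_w\|_{1/2}^2\ge E$. Equations \eqref{Udot} and \eqref{Edot} now yield, for almost every $t$,
\[
\frac d{dt}\log U\ge c(a-1)-C_1(U+\sqrt E),\qquad \frac d{dt}\sqrt E\le-\sqrt E+CU .
\]
The function $Z=Ue^{-C_1\sqrt E}$ satisfies $Z\asymp U$, because $E\le C$. It obeys
\[
\dot Z\ge Z\big(c(a-1)-CZ\big).
\]
For $a=1$ this gives $Q\ge U\ge c/t$. For $a>1$ it gives, eventually,
\begin{equation}\label{Ulower}
R^2\asymp U\ge c(a-1).
\end{equation}
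Lemma~\ref{corrector} supplies the matching bound $Q\le C(a-1)$.
\end{proof}

\section{Convergence to the traveling wave}
To prove \eqref{conv}, it suffices to show that
\begin{equation}\label{orbit}
\inf_\beta\|\rho(t,\cdot+\beta)-\rho_*\|_{-1/2}\to0\quad\text{exponentially fast.}
\end{equation}
Indeed, since $\rho_*$ has positive first moment, \eqref{orbit} then holds with $\beta=\psi(t)$. By \eqref{phase}, $\dot\psi\to k$ exponentially, so $\psi-kt$ converges exponentially to some $\theta_0$. Interpolation with the uniform Sobolev bounds gives \eqref{conv}.

We shall use that Theorem~\ref{T2} also applies to the wave itself.

\subsection{A strip above the threshold}
Here $o(1)$ denotes quantities that tend to zero as $a\downarrow1$, uniformly in $b$ and in the solution, once $t$ is large.

Let $u=(\nu_n)_{n\ge2}$, with the norm $\|\cdot\|_{-1/2}$. By Theorem~\ref{T2} and Lemma~\ref{compare}, both $(r,u)$ and $(r_*,u_*)$ are $o(1)$. By \eqref{U}, \eqref{m} and \eqref{eta}, the quantities $U/s$, $m$ and $\eta$ are smooth functions of $(r,u)$ near the origin, where they equal $1$.

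The parameter $b$ is unbounded, but it enters \eqref{Udot} and \eqref{nudot} only through
\[
\Omega=b\re m+a\im m-A\im\eta .
\]
We therefore change time by $d\tau=\re m\,dt$. Since $(\mathsf X^21)_n=-2B^2\delta_{n2}$ for $n\ge2$, the equations become
\begin{align}
\frac{du_n}{d\tau}&=-(n^2+ibn)u_n-2s\,\delta_{n2}+\mathcal R_n(r,u),\label{ueq}\\
\frac{d}{d\tau}\log U&=\mathcal F(r,u):=\frac{2B^2}{U\re m}\big(a|m|^2-1-\re u_2\big).\label{Ueq}
\end{align}
The remainder has the form
\[
\mathcal R_n=(\mathcal T(r,u)u)_n+s\,\vartheta(r,u)\,\delta_{n2}.
\]
Here $\vartheta$ is a scalar, and $\mathcal T$ is a pentadiagonal matrix with entries $O(n^2)$, which we view as a bounded operator from $\|\cdot\|_{1/2}$ to $\|\cdot\|_{-3/2}$. Both are smooth in $(r,u)$, vanish at the origin, and are independent of $b$. The term containing $b$ is now linear and skew-adjoint.

The wave is an equilibrium of this system. Pairing \eqref{ueq} with $u_*$ in the inner product of $\|\cdot\|_{-1/2}$ gives
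\[
\|u_*\|_{1/2}^2\le Cs_*\|u_*\|_{1/2}+o(1)\|u_*\|_{1/2}^2,\qquad\text{so}\qquad\|u_*\|_{1/2}\le Cs_* .
\]
Put $d=u-u_*$, $x=s-s_*$ and $\Delta=|x|+\|d\|_{1/2}$. Then
\begin{equation}\label{small}
|r-r_*|\,\big(s_*+\|u_*\|_{1/2}\big)\le Cr_*|x|=o(1)|x| .
\end{equation}
The difference $\mathcal R(r,u)-\mathcal R(r_*,u_*)$ equals
\[
\mathcal Td+(\mathcal T-\mathcal T_*)u_*+\big(x\vartheta+s_*(\vartheta-\vartheta_*)\big)\delta_{n2}.
\]
By \eqref{small}, its $\|\cdot\|_{-3/2}$ norm is $o(1)\Delta$. Hence
\begin{equation}\label{denergy}
\frac12\frac d{d\tau}\|d\|_{-1/2}^2=-\|d\|_{1/2}^2-x\re d_2+o(1)\Delta^2 .
\end{equation}

Next, let $f(r,u)$ be smooth near the origin, with $f(r,0)=f_0(r^2)$ for a smooth $f_0$. The function $f_1=f-f_0(r^2)$ vanishes at $u=0$, so
\[
|f_1(r,u_*)-f_1(r_*,u_*)|\le C|r-r_*|\,\|u_*\|_{1/2}.
\]
By \eqref{small}, it follows that
\[
f(r,u)-f(r_*,u_*)=f_0'(0)\,x+D_uf(0,0)\,d+o(1)\Delta .
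\]
We apply this to $U$ and to $\mathcal F$. At the origin, the prefactor in \eqref{Ueq} equals $2$ and the bracket equals $a-1=o(1)$. The linear part of the bracket is $-2as-(2a+1)\re u_2$. Since $\mathcal F(r_*,u_*)=0$, we obtain
\begin{equation}\label{lin}
U-U_*=x+o(1)\Delta,\qquad \mathcal F(r,u)=-4x-6\re d_2+o(1)\Delta .
\end{equation}

Consider the function of Lotka--Volterra type
\[
\mathcal L=U-U_*-U_*\log\frac U{U_*}+3\|d\|_{-1/2}^2\ge0 .
\]
By \eqref{denergy} and \eqref{lin},
\[
\frac{d\mathcal L}{d\tau}=-4x^2-12x\re d_2-6\|d\|_{1/2}^2+o(1)\Delta^2 .
\]
Since $2|d_2|^2\le\|d\|_{1/2}^2$, we have $12|x||d_2|\le\frac72x^2+\frac{36}7\|d\|_{1/2}^2$. Thus $d\mathcal L/d\tau\le-c\Delta^2$ when $a-1$ is below an absolute constant.

By \eqref{Ulower}, $U$ and $U_*$ are at least $c(a-1)$, so $\mathcal L\le C\Delta^2/(a-1)$. Hence $\mathcal L$ decays exponentially. So do $\|d\|_{-1/2}$, $U-U_*$ and, by \eqref{U}, $r-r_*$. By M\"obius invariance, the distance in \eqref{orbit} is at most $\|d\|_{-1/2}+O(|r-r_*|)$. This proves case (i) of Theorem~\ref{T3}.

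\subsection{Strong coupling}
By reflection we may assume $0\le\alpha\le\alpha_1$. Constants may now depend on $\alpha_1$. Put $\gamma=\cos\alpha$, $\eps=1/\mu$ and $\tau=\mu t$.

Replace $\rho$ by $\rho(t,\cdot+\psi(t))$, so that $\int\rho\sin\theta=0$. By \eqref{phase},
\begin{equation}\label{reduced}
\partial_\tau\rho=\eps\rho''-(V\rho)',\qquad V=V_0+\Psi[\rho]\in\mathfrak m,
\end{equation}
where
\begin{gather*}
V_0=\sin(\alpha-\theta)-\sin\alpha,\qquad \Psi[f]=\int\chi f-\sin(\alpha-\theta)\int(1-\cos)f,\\
\chi(\theta)=\tfrac12\big(\sin(2\theta-\alpha)+\sin\alpha\big)-\gamma\sin\theta .
\end{gather*}
Set $q(f)=|\int\chi f|+|\int(1-\cos)f|$. Because $\chi(0)=\chi'(0)=0$,
\begin{equation}\label{q}
q(\rho)\le C(1-R),\qquad q(D')\le C\int|\sin\tfrac\theta2|\,|D|\quad\text{for periodic }D .
\end{equation}
By Theorem~\ref{T2}, there is a time $\tau_0$ after which $V$ is within $C\eps^{1/4}$ of $V_0$ in $C^1$. The same holds for $V_*=V_0+\Psi[\rho_*]$. The field $V_0$ has an attracting zero at $0$ and a repelling zero at $\theta_u=2\alpha-\pi$, with $V_0'(\theta_u)=\gamma$.

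\begin{lemma}\label{response}
Fix $\delta\in(0,1)$ and let $\eps$ be small in terms of $\delta$ and $\alpha_1$. Let $\tau'\ge\tau_0$, and let $D$ solve $\partial_\tau D=\eps D''-VD'$ with $D(\tau')=\rho_*$. Then
\[
\int|\sin\tfrac\theta2|\,D(\tau'+\tau)\le C\delta e^{-\gamma\tau/2}+C_\delta(1+\tau)e^{-c/\eps}\qquad(\tau\ge0),
\]
where $c$ and $C$ do not depend on $\delta$.
\end{lemma}
\begin{proof}
\emph{Step 1: the profile.} We have $\eps\rho_*'=V_*\rho_*-\int V_*\rho_*$. Hence $\int|\rho_*'|\le C/\eps$, and therefore
\begin{equation}\label{profile}
\sup\rho_*\le C\eps^{-1},\qquad\|\rho_*\|_{H^1}\le C\eps^{-2}.
\end{equation}
Solving the equation shows that $\rho_*(\theta)$ is proportional to
\[
\int_{\theta-2\pi}^\theta\exp\Big(\frac1\eps\int_{\theta'}^\theta V_*(\theta'')\,d\theta''\Big)d\theta' .
\]
Consider the inner integral with $V_0$ in place of $V_*$. For $(\theta,\theta')=(0,\theta_u)$ it is at least $c$. For $\theta=\theta_u$ it is nonpositive for all $\theta'$, because on $(\theta_u-2\pi,\theta_u)$ the field $V_0$ is first positive and then negative, with total integral $-2\pi\sin\alpha\le0$.

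Write $y=\theta-\theta_u$. By continuity there is $l>0$ such that
\[
\rho_*\le e^{-c/\eps}\quad\text{and}\quad V_0'\ge\gamma/2\qquad\text{for }|y|\le3l .
\]

\emph{Step 2: the repelling zero.} The maximum principle gives $0\le D\le C/\eps$. Let $\beta=\gamma/16$ and $G=e^{\beta y^2/\eps}$. Then
\[
\eps G''-VG'=G\big(2\beta+\eps^{-1}(4\beta^2y^2-2\beta Vy)\big).
\]
For small $\eps$, this is nonpositive on $l\le|y|\le3l$, and at most $C\eps^{-1}e^{\beta l^2/\eps}$ on $I=\{|y|\le l\}$. Thus
\[
e^{-c/\eps}+C\eps^{-1}e^{-9\beta l^2/\eps}\big(G+C\eps^{-1}e^{\beta l^2/\eps}\tau\big)
\]
is a supersolution on $|y|\le3l$ that dominates $D(\tau'+\tau)$ on the parabolic boundary. After decreasing $c$, we obtain
\begin{equation}\label{floor}
\sup_ID(\tau'+\tau)\le(1+\tau)e^{-c/\eps}.
\end{equation}

\emph{Step 3: a contracting weight.} On $(\theta_u,\theta_u+2\pi)$ let $\xi=\sin\frac\theta2/\cos(\alpha-\frac\theta2)$. Then $\xi'>0$ and $V_0\xi'=-\gamma\xi$. Outside $I$, define $\omega=\xi'\sqrt{\delta^2+\xi^2}$. There
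\[
(V_0\omega)'=-\gamma\big(\xi\sqrt{\delta^2+\xi^2}\big)'\le-\gamma\omega .
\]
Extend $\omega$ smoothly across $I$ so that it is comparable to $\delta+|\sin\frac\theta2|$ on the whole circle, with constants independent of $\delta$. For small $\eps$,
\[
\frac d{d\tau}\int\omega D=\int\big(\eps\omega''+(V\omega)'\big)D\le-\frac\gamma2\int\omega D+C_\delta\sup_ID .
\]
Initially, $\int\omega\rho_*\le C(\delta+\sqrt{1-R_*})\le C\delta$. Gronwall's inequality and \eqref{floor} finish the proof.
\end{proof}

We now close the feedback loop with a Volterra inequality, a device also used for local stability in~\cite{Cormier}. The difference $d=\rho-\rho_*$ satisfies
\[
\partial_\tau d=\eps d''-(Vd)'-(\Psi[d]\rho_*)' .
\]
Let $\mathcal U(\tau,\tau')$ be the propagator of the first two terms on the right. By Lemma~\ref{skew}, it contracts $\|\cdot\|_{-1/2}$ on mean-zero functions by the factor $e^{-\eps(\tau-\tau')}$.

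Moreover, $\mathcal U(\tau,\tau')(\Psi[d]\rho_*)'$ is the $\theta$-derivative of the solution of $\partial_\tau D=\eps D''-VD'$ with datum $\Psi[d]\rho_*$ at time $\tau'$. This datum is bounded in absolute value by $q(d(\tau'))\rho_*$. Duhamel's formula, the maximum principle, Lemma~\ref{response}, \eqref{q} and \eqref{profile} therefore give
\[
q(d(\tau))\le Ce^{-\eps(\tau-\tau_0)}\|d(\tau_0)\|_{-1/2}+\int_{\tau_0}^\tau K(\tau-\tau')\,q(d(\tau'))\,d\tau',
\]
where
\[
K(\tau)=\min\big\{C\delta e^{-\gamma\tau/2}+C_\delta(1+\tau)e^{-c/\eps},\ C\eps^{-2}e^{-\eps\tau}\big\}.
\]
Use the first bound for $\tau\le\eps^{-3/2}$ and the second for larger $\tau$. This shows that
\[
\limsup_{\eps\to0}\int_0^\infty K(\tau)e^{\eps\tau/2}\,d\tau\le C\delta .
\]
Choose $\delta$, and then $\eps$, so that the integral is at most $\frac12$. Then $e^{\eps\tau/2}q(d(\tau))$ is bounded. Duhamel's formula gives $\|d\|_{-1/2}=O(e^{-\eps\tau/2})=O(e^{-t/2})$. This is \eqref{orbit}, and case (ii) is proved.

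\subsection{Small frustration}
We use two known facts for $\alpha=0$ and $\mu>2$.
\begin{enumerate}
\item[(a)] The linearization at $\rho_*$ on mean-zero functions is self-adjoint in a weighted $H^{-1}$ space. Its spectrum lies in $(-\infty,0]$, and $0$ is a simple isolated eigenvalue with eigenfunction $\rho_*'$~\cite[Theorem 1.8]{BGP}.
\item[(b)] The $\omega$-limit set of every solution consists of steady states, and these are the incoherent state and the rotations of $\rho_*$~\cite[Section 4]{GPP}.
\end{enumerate}

\begin{lemma}\label{open}
For each $\mu_0>2$, the conclusion \eqref{conv} holds for all $(\mu,\alpha)$ in a neighborhood of $(\mu_0,0)$.
\end{lemma}
\begin{proof}
Equation \eqref{reduced} is a semilinear parabolic equation on the affine space
\[
\Sigma=\Big\{\rho\in H^1:\ \int\rho=1,\ \int\rho\sin\theta=0\Big\}.
\]
Its nonlinearity maps $H^1$ to $L^2$ and is smooth in $(\rho,\mu,\alpha)$. The space $\Sigma$ is transversal to $\rho_*'$. At $(\mu_0,0)$, the linearization at $\rho_*$ is therefore the operator in (a) taken modulo its kernel, and it has negative spectrum.

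By the implicit function theorem and linearized stability~\cite[Chapters 3 and 5]{Henry}, there is an open ball $\mathcal O\subset\Sigma$ about $\rho_*$ with the following property. For all nearby parameters, an equilibrium with positive first moment attracts $\mathcal O$ exponentially. This equilibrium is the profile of the wave for those parameters.

By Theorem~\ref{T2} and parabolic smoothing, there is a compact set $\mathcal K\subset\Sigma$ of probability densities with positive first moment that every nondegenerate solution eventually enters, for all nearby parameters. At $(\mu_0,0)$, each solution starting in $\mathcal K$ reaches $\mathcal O$, by (b) and Theorem~\ref{T2}. By continuous dependence and the compactness of $\mathcal K$, this remains true for nearby parameters. Hence \eqref{orbit} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Cases (i) and (ii) were proved above. For (iii), take $\mu_1$ from case (ii) with $\alpha_1=\pi/4$. Cover the compact segment $[2+\delta_0,\mu_1]\times\{0\}$ by finitely many of the neighborhoods in Lemma~\ref{open}. Their union contains $[2+\delta_0,\mu_1]\times[-\alpha_0,\alpha_0]$ for some $\alpha_0\in(0,\pi/4]$. Every other supercritical pair with $|\alpha|\le\alpha_0$ falls under case (i) or case (ii).
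\end{proof}

\end{document}
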